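# Identities and embeddings for the splitting of operations by a Nijenhuis operator

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ebrahimi-Fard and Guo proved that a Nijenhuis operator on an algebra of type $\mathcal P$ produces an algebra of type $\mathcal P\,\square\,\mathrm{NS}$. We strengthen this conclusion for every operad they consider, and determine all resulting identities of arity three for every binary operad. We then settle the converse for the three classical operads. Every NS-Lie algebra embeds in a Nijenhuis Lie algebra. For associative and commutative algebras, the five N-dendriform identities imply all identities in all arities, yet a five-dimensional N-dendriform algebra admits no embedding. We also compute the Hilbert series of the N-dendriform operad, show that it is not Koszul, and give a quadratic operad whose splitting has no finite basis of identities. The main tool is an extension theorem for partially defined operators.

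## 1. Introduction

### 1.1. Setting

The ground field $K$ has characteristic zero, and algebras need not have units. Let $\mathcal P$ be an operad generated by a finite-dimensional space $\mathcal P(2)$ of binary operations, subject to multilinear identities of arity at least three. A product $ab$ stands for $\omega(a,b)$, with $\omega\in\mathcal P(2)$ arbitrary.

A *Nijenhuis operator* on a $\mathcal P$-algebra is a linear map $N$ such that, for every $\omega$,
$$N(a)N(b)=N\big(N(a)b+aN(b)-N(ab)\big).\tag{1}$$
It associates to each $\omega$ three operations
$$a\prec b=aN(b),\qquad a\succ b=N(a)b,\qquad a\bullet b=-N(ab).\tag{2}$$
We put $\star={\prec}+{\succ}+\bullet$ and $\triangleleft={\prec}+\bullet$.

A *split algebra* is a vector space with a triple $(\prec,\succ,\bullet)$ for each $\omega$, depending linearly on $\omega$. We require the triple of the opposite of $\omega$ to be $(b\succ a,\ b\prec a,\ b\bullet a)$. A split algebra is *special* if it embeds in a Nijenhuis $\mathcal P$-algebra equipped with (2). An *N-identity* of $\mathcal P$ is an identity holding in all special algebras.

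A split algebra $D$ is an *NS-$\mathcal P$-algebra* if $(D,\star)$ is a $\mathcal P$-algebra and $\succ,\prec$ make $D$ a bimodule over it. Equivalently, if $D'=\{a':a\in D\}$ is a copy of $D$, then $D'\oplus D$ is a $\mathcal P$-algebra under $ab=0$ and
$$a'b'=(a\star b)',\qquad a'b=a\succ b,\qquad ab'=a\prec b.\tag{3}$$
For $\mathcal P=\mathrm{As}$ this gives Leroux's operad NS, with four identities:
$$\begin{aligned}(a\prec b)\prec c&=a\prec(b\star c),&(a\succ b)\prec c&=a\succ(b\prec c),\\(a\star b)\succ c&=a\succ(b\succ c),&(a\star b)\star c&=a\star(b\star c).\end{aligned}\tag{4}$$
The operad ND of *N-dendriform algebras* has the further identity
$$(a\prec b)\bullet c=a\bullet(b\succ c).\tag{5}$$
An ND-algebra is *commutative* if $a\prec b=b\succ a$ and $a\bullet b=b\bullet a$.

A regular quadratic operad has identities $\sum(a\circ_1b)\circ_2c=\sum a\circ_3(b\circ_4c)$. Their two sides form a space $\Lambda$ of pairs $(\alpha,\beta)$. The square product $\square$ of two such operads has the relations $(\alpha\otimes\alpha',\beta\otimes\beta')$. An *ABQR operad* is a regular quadratic operad with a nonzero associative operation [EG].

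### 1.2. Previous results

The main theorem of Ebrahimi-Fard and Guo [EG, Theorem 5.2] concerns ABQR operads. It shows in particular that a Rota–Baxter operator produces an algebra of type $\mathcal P\,\square\,\mathrm{TriDend}$, and that a Nijenhuis operator produces one of type $\mathcal P\,\square\,\mathrm{NS}$, that is, an NS-$\mathcal P$-algebra.

The Rota–Baxter part was extended to all binary operads by Bai, Bellier, Guo and Ni [BBGN]. Gubarev and Kolesnikov [GK] proved its converse: every algebra of the resulting type embeds in a Rota–Baxter algebra.

For the Nijenhuis part, the best results I know are the following.

* Special algebras are NS-$\mathcal P$-algebras. This is due to Leroux [Le] for As, to Das [Da] for Lie, and to Ospel, Panaite and Vanhaecke [OPV] in general.
* For As, Lei and Guo [LG] showed that the quadratic nonsymmetric N-identities are those of ND.

The recent framework of Guo, Wang and Zhang [GWZ] for induced identities is likewise restricted to arity three. I know of no earlier determination of the N-identities in all arities, or solution of the embedding problem, for Lie, As or Com.

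### 1.3. New results

A *comb at $i$* is a multilinear monomial
$$\omega_{n-1}(\cdots\omega_2(\omega_1(a_i,a_{j_1}),a_{j_2})\cdots,a_{j_{n-1}}).$$
Opposite operations are allowed, so both $(ab)c$ and $a(bc)$ are combs at $b$. A *comb identity at $i$* is an identity $\rho$ of $\mathcal P$ that is a linear combination of combs at $i$. We obtain $\rho^{\triangleleft}$ by replacing each $\omega_r$ by its operation $\triangleleft$.

**Theorem A (arbitrary operads).**

1. For every comb identity $\rho$, of any arity, $\rho^\triangleleft$ is an N-identity.
2. Let $R$ be the space of multilinear identities of $\mathcal P$ of arity three, and let $R_i\subseteq R$ consist of the comb identities at $i$. The space of multilinear N-identities of arity three is the direct sum of the NS-$\mathcal P$ identities and the three spaces $R_i^\triangleleft$. Its dimension is $4\dim R+\sum_i\dim R_i$.
3. If $\mathcal P$ is ABQR, a Nijenhuis operator produces an algebra of type $\mathcal P\,\square\,\mathrm{ND}$. This type has $5\dim\Lambda$ independent relations, against $4\dim\Lambda$ in [EG]. They give all N-identities of arity three if and only if $\Lambda$ contains no nonzero pair $(\alpha,0)$ or $(0,\beta)$.
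4. There is an ABQR operad with two operations and three relations whose N-identities have no finite basis.

For example, a Nijenhuis operator on a tridendriform algebra yields exactly 35 independent quadratic relations, of which [Le, EG] give 28.

**Theorem B (Lie algebras).** Every NS-Lie algebra is special.

**Theorem C (associative and commutative algebras).**

1. Free ND-algebras are special for As, and free commutative ND-algebras are special for Com. Hence (4) and (5) imply all N-identities of As and, together with commutativity, all N-identities of Com.
2. There is a five-dimensional commutative ND-algebra that embeds in no associative Nijenhuis algebra. Hence, for As and Com, special algebras are not closed under quotients and cannot be characterized by identities.
3. The series $h=\sum_n\dim(\mathrm{ND}_n)x^n$ of the nonsymmetric operad ND satisfies
$$h=x(1+h)^2(1+h+h^2).$$
Thus the dimensions are $1,3,13,66,366,\dots$. The operad ND is not Koszul.

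The phenomenon in C(2), and the word "special", parallel Cohn's work on Jordan algebras [Co].

Theorems B and C(1) rest on the next result. The PBW condition is defined in §2.2 and holds for As, Com and Lie.

**Theorem D (extension theorem).** Let $\mathcal P$ be a PBW operad, $A$ a $\mathcal P$-algebra, $W\subseteq A$ a subspace and $\nu:W\to A$ a linear map. Then $\nu$ extends to a Nijenhuis operator on some $\mathcal P$-algebra containing $A$ if and only if the $K[t]$-subalgebra of $A[t]$ generated by the elements $\nu(w)-tw$ has zero intersection with $A$.

## 2. The extension theorem

### 2.1. Nijenhuis operators as subalgebras

A *pair* $(A,B)$ consists of a $\mathcal P$-algebra $A$ and a $K[t]$-subalgebra $B\subseteq A[t]$. Call it *separated* if $A\cap B=0$, and *complete* if $A[t]=A\oplus B$.

The following lemma is a variant of the link between compatible brackets and factorizations of loop algebras studied by Golubchik and Sokolov [GS].

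**Lemma 1.** The assignment $N\mapsto B_N=(N-t)A[t]$ is a bijection between Nijenhuis operators on $A$ and complete pairs $(A,B)$. The element $Na$ is the unique element of $A$ with $Na-ta\in B_N$.

*Proof.* For any linear $N$, the map
$$\mathrm{ev}:A[t]\to A,\qquad \textstyle\sum a_it^i\mapsto\sum N^ia_i,$$
is the identity on $A$ and has kernel $B_N$. So $A[t]=A\oplus B_N$. The elements $Na-ta$ span $B_N$ over $K[t]$, and $\mathrm{ev}\big((Na-ta)(Nb-tb)\big)$ is the difference of the two sides of (1). Thus $B_N$ is a subalgebra exactly when $N$ is Nijenhuis.

Conversely, given a complete pair, define $N$ by $Na-ta\in B$. Then $B_N\subseteq B$. Both are complements of $A$, so they are equal. ∎

### 2.2. The PBW condition

For a set $Y$, let $A\langle Y\rangle$ be the coproduct of $A$ with the free $\mathcal P$-algebra on $Y$. It is graded by the degree $d$ in $Y$. Let $P_{n,d}$ be the space of elements of the free algebra on $\{a_1,\dots,a_n\}\sqcup Y$ that are multilinear in the $a_i$ and have degree $d$ in $Y$.

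Call $\mathcal P$ *PBW* if, for every $Y$, there are $S_n$-submodules $X_{n,d}\subseteq P_{n,d}$ such that substitution is a linear isomorphism
$$\bigoplus_{n\ge0}X_{n,d}\otimes_{S_n}A^{\otimes n}\ \longrightarrow\ A\langle Y\rangle_d\tag{6}$$
for every $\mathcal P$-algebra $A$ and every $d$. This is a form of the PBW property for enveloping algebras studied by Khoroshkin [Kh]. Taking $A$ one-dimensional with zero products shows that $X_{0,d}=P_{0,d}$ and $X_{1,d}=P_{1,d}$.

The three classical operads are PBW. For $d=0$ the component is $A$. For $d\ge1$ we argue as follows.

* For As, take the span of the words in which no two letters $a_i$ are adjacent.
* For Com, we have $A\langle Y\rangle_d=(K\oplus A)\otimes S^d(KY)$. Take $X_{n,d}=0$ for $n\ge2$.
* For Lie, we have $A\langle Y\rangle=A\ltimes\mathrm{Lie}(U(A)\otimes KY)$, since both sides have the same universal property. Symmetrization $S(A)\cong U(A)$ identifies $A\langle Y\rangle_d$ with the Schur functor $\mathrm{Lie}_d(S(A)\otimes KY)$ of the vector space $A$. Its multilinear components are the $X_{n,d}$.

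### 2.3. Adjoining one value of the operator

**Lemma 2.** Let $\mathcal P$ be PBW, let $(A,B)$ be separated, and let $x\in A$ satisfy $tx\notin A+B$. Put $\tilde A=A\langle y\rangle$, and let $\tilde B\subseteq\tilde A[t]$ be the $K[t]$-subalgebra generated by $B$ and $y-tx$. Then $(\tilde A,\tilde B)$ is separated.

*Proof.* Let $\sigma$ be the automorphism of $\tilde A[t]$ that fixes $A[t]$ and sends $y$ to $y+tx$. Then $C=\sigma(\tilde B)$ is generated over $K[t]$ by $B$ and $y$.

By (6) applied to the $K$-algebra $B$, the algebra $C$ is spanned over $K[t]$ by the elements $\xi(b_1,\dots,b_n;y)$ with $\xi\in X_{n,d}$ and $b_i\in B$. Hence
$$C=\bigoplus_{n,d}C_{n,d},\qquad C_{n,d}\subseteq(X_{n,d}\otimes_{S_n}A^{\otimes n})[t],\qquad C_{1,d}=P_{1,d}\otimes B.$$

For $n\ge1$, the space $C_{n,d}$ contains no nonzero element independent of $t$. To see this, average over $S_n$ to embed $(X_{n,d}\otimes_{S_n}A^{\otimes n})[t]$ in $X_{n,d}\otimes A[t]\otimes A^{\otimes(n-1)}$. As $B$ is a $K[t]$-module, $C_{n,d}$ maps into $X_{n,d}\otimes B\otimes A^{\otimes(n-1)}$. This meets $X_{n,d}\otimes A^{\otimes n}$ trivially, because $A\cap B=0$.

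Suppose now that $0\ne f\in\tilde A\cap\tilde B$. Write $f=f_0+\dots+f_d$ by degree in $y$, with $f_d\ne0$. The top component of $\sigma(f)\in C$ is $f_d$, which is independent of $t$. Therefore $f_d\in P_{0,d}$, and in particular $d\ge1$.

The component of $\sigma(f)$ of degree $d-1$ is $f_{d-1}+t\,g(x;y)$, where $g(a;y)\in P_{1,d-1}$ is the part of $f_d(y+a)$ linear in $a$. We have $g\ne0$, since $g(y;y)=d\,f_d$. Projecting to the summand $n=1$ gives
$$q+g\otimes tx\in P_{1,d-1}\otimes B\qquad\text{for some }q\in P_{1,d-1}\otimes A.$$
Apply a linear functional on $P_{1,d-1}$ taking the value $1$ on $g$. We obtain $tx\in A+B$, a contradiction. ∎

**Proposition 3.** If $\mathcal P$ is PBW, every separated pair $(A,B)$ is contained in a complete pair $(\hat A,\hat B)$.

*Proof.* Well-order a spanning set of $A$ and treat its elements $x$ in turn. If $tx$ lies in the sum of the two members of the current pair, do nothing. Otherwise apply Lemma 2. At limit stages take unions, which remain separated. This produces a separated pair $(A^{(1)},B^{(1)})$ with $tA\subseteq A^{(1)}+B^{(1)}$.

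Repeat the construction countably many times, and let $(\hat A,\hat B)$ be the union. It is separated, and $t\hat A\subseteq\hat A+\hat B$. So $\hat A+\hat B$ is a $K[t]$-module containing $\hat A$, and therefore equals $\hat A[t]$. ∎

*Proof of Theorem D.* If $N$ extends $\nu$, the subalgebra in question lies in $B_N$, so it meets $A$ trivially. The converse follows from Proposition 3 and Lemma 1. ∎

## 3. Proof of Theorem A

### 3.1. Comb identities

Let $(A,N)$ be a Nijenhuis algebra and $f\in A[t]$. Since $f-\mathrm{ev}(f)$ lies in the subalgebra $B_N$,
$$\mathrm{ev}\big(f\cdot(Nb-tb)\big)=\mathrm{ev}\big(\mathrm{ev}(f)\cdot(Nb-tb)\big)=\mathrm{ev}(f)\triangleleft b.$$
Let $\rho$ be a comb identity at $i$. Evaluate it in the $\mathcal P$-algebra $A[t]$, using $a_i$ as its $i$-th argument and $Na_j-ta_j$ as its other arguments. Applying $\mathrm{ev}$ gives $\rho^\triangleleft(a_1,\dots,a_n)=0$. This proves (1).

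### 3.2. Arity three

Let $\{i,j,k\}=\{1,2,3\}$, and let $M_k$ be the span of the formal monomials $(a_ia_j)a_k$, for all choices of the two operations. Then $R\subseteq M_1\oplus M_2\oplus M_3$, and $R_k$ consists of the elements of $R$ with zero component in $M_k$.

Record applications of $N$ by commuting variables: $x_1,x_2,x_3$ for the arguments, $u$ for the inner product, and $x_0$ for the whole expression. Identity (1), at the two vertices of a monomial, leads to the ring
$$Q_k=K[x_0,x_1,x_2,x_3,u]\big/\big((u-x_i)(u-x_j),\ (x_0-u)(x_0-x_k)\big).$$
The multilinear part of the free Nijenhuis $\mathcal P$-algebra on three generators is the quotient of $\bigoplus_kM_k\otimes Q_k$ by the image of $R\otimes K[x_0,\dots,x_3]$.

The formal split polynomials form the space $\bigoplus_kM_k\otimes V_k$. Here $V_k$ has as basis the nine products of one of $x_i,x_j,u$ with one of $u,x_k,x_0$. Modulo these nine monomials, the two quadrics defining $Q_k$ are $x_ix_j$ and $x_0^2-x_0x_k$. So $V_k$ embeds in $Q_k$.

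The space $S$ of quadratic forms in $x_0,\dots,x_3$ also embeds in $Q_k$, because no nonzero combination of the two quadrics is free of $u$. Inside $Q_k$ we therefore have
$$S\cap V_k=\langle x_1x_2,\ x_1x_3,\ x_2x_3,\ x_0x_i,\ x_0x_j,\ x_0^2-x_0x_k\rangle.$$
Put
$$\eta=x_1x_2+x_1x_3+x_2x_3-x_0(x_1+x_2+x_3)+x_0^2,$$
$$H=\langle x_1x_2,x_1x_3,x_2x_3,\eta\rangle,\qquad c_i=(x_j-x_0)(x_k-x_0).$$
Then $c_i\equiv x_0x_i \pmod H$. Consequently
$$S=H\oplus\langle c_1,c_2,c_3\rangle\oplus\langle x_1^2,x_2^2,x_3^2\rangle,\qquad S\cap V_k=H\oplus\langle c_i,c_j\rangle.$$
Comparing coefficients, the space of N-identities is
$$(R\otimes S)\cap\bigoplus_k(M_k\otimes V_k)=(R\otimes H)\oplus\bigoplus_i(R_i\otimes c_i).\tag{7}$$

It remains to identify the summands. The elements $\rho\otimes x_jx_k$ are the bimodule identities. In $Q_k$ we have $(x_i+x_j-u)(u+x_k-x_0)=\eta$, so $\rho\otimes\eta$ is the identity $\rho$ for $\star$. Thus $R\otimes H$ is the space of NS-$\mathcal P$ identities. Also $(x_j-u)(x_k-x_0)=c_i$ in $Q_k$, so $\rho\otimes c_i=\rho^\triangleleft$ for $\rho\in R_i$. This proves (2).

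For an ABQR operad, all these spaces split into six parts according to the order of the variables. In the order $1,2,3$, both $R$ and $R_2$ contribute $\Lambda$. The spaces $R_1$ and $R_3$ contribute the pairs $(\alpha,0)$ and $(0,\beta)$ in $\Lambda$. Up to sign, $\rho\otimes x_0x_2$ is the identity
$$\sum(a\prec_1b)\bullet_2c=\sum a\bullet_3(b\succ_4c),$$
which is the square product of $\rho$ with (5). Since $c_2\equiv x_0x_2\pmod H$, part (3) follows from (7).

### 3.3. An operad with no finite basis

Let $\mathcal P$ have two operations, $ab$ and $a*b$, and the relations
$$(ab)c=a(bc),\qquad(a*b)c=a*(bc),\qquad(a*b)*c=0.$$
It is ABQR. For each $n\ge1$ it satisfies the following comb identity at $a$, of arity $n+3$:
$$\rho_n:\qquad\big((\cdots((a*b_0)b_1)\cdots)b_n\big)*c=0.$$
We show that the N-identity $\rho_n^\triangleleft$ does not follow from the N-identities of smaller arity.

Let $M$ be a vector space with two operators, $L_*$ and $L_\cdot$. Define a split algebra $D(M)=Kd\oplus M$ by
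$$m\succ_\omega d=L_\omega m,\qquad m\bullet_\omega d=-L_\omega m\qquad(m\in M,\ \omega\in\{*,\cdot\}),$$
with all other products zero.

Evaluate a multilinear split polynomial $f$ of arity $r\ge2$ on arguments from $\{d\}\cup M$. The result vanishes unless exactly one argument $m$ lies in $M$. If that argument is in position $i$, the result is $p_{f,i}(L_*,L_\cdot)m$. Here $p_{f,i}$ is a homogeneous noncommutative polynomial of degree $r-1$ that does not depend on $M$.

*Claim: if $f$ is an N-identity, every word occurring in $p_{f,i}$ contains $L_*$ at least twice.*

Let $E$ be the free $\mathcal P$-algebra on $m,d$, modulo the monomials containing $m$ in a position other than the first. Then $E=E_0\oplus M$, where $E_0$ is generated by $d$ and $M$ is spanned by the monomials starting with $m$.

The projection $N$ onto $M$ along $E_0$ satisfies (1). Indeed, for $b\in M$ all terms vanish, and for $b\in E_0$ we have $Nb=0$ and $N(ab)=N(a)b$. The split subalgebra $Kd\oplus M$ is $D(M)$, with $L_\omega$ given by right multiplication by $d$. Hence $p_{f,i}(L_*,L_\cdot)m=0$ in $E$.

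The relations of $\mathcal P$ are homogeneous for the left-to-right sequence of operation symbols. In a component with at most one $*$, they only identify monomials with one another. So the words containing $L_*$ at most once send $m$ to nonzero elements of distinct components. This proves the claim.

Now let $M_n$ have basis $m_0,\dots,m_{n+2}$, with
$$L_*m_0=m_1,\qquad L_\cdot m_i=m_{i+1}\ \ (1\le i\le n),\qquad L_*m_{n+1}=m_{n+2},$$
and all other values zero. A word of length less than $n+2$ containing $L_*$ at least twice acts as zero. By the claim, $D(M_n)$ satisfies all N-identities of arity less than $n+3$. But $\rho_n^\triangleleft(m_0,d,\dots,d)=\pm m_{n+2}\neq0$. This proves (4). ∎

## 4. Proof of Theorem B

### 4.1. The pair attached to an NS-algebra

Let $D$ be an NS-$\mathcal P$-algebra. Let $G=G(D)$ be the $\mathcal P$-algebra generated by the vector space $D'\oplus D$ subject to (3), with no relation imposed on the products $ab$. Grade it by $\deg D'=0$ and $\deg D=1$.

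The components $G_0$ and $G_1$ are spanned by $D'$ and $D$. Since $G$ maps onto the algebra $D'\oplus D$ of §1.1, we have $G_0=D'$ and $G_1=D$.

Let $B(D)\subseteq G[t]$ be the $K[t]$-subalgebra generated by
$$a'-ta\qquad\text{and}\qquad a\bullet b+t\,ab\qquad(a,b\in D).\tag{8}$$
With $\deg t=-1$, these generators have degrees $0$ and $1$, so $B(D)$ is graded.

If $\mathcal P$ is PBW and $(G,B(D))$ is separated, then $D$ is special. Indeed, Proposition 3 and Lemma 1 give a Nijenhuis algebra containing $G$ in which $Na=a'$ and $N(ab)=-a\bullet b$. By (3), the operations (2) restrict to the given operations on $D$.

Let $\mathcal P(D)$ be the free algebra on the vector space $D$, graded by length. Define homomorphisms $\varphi,\theta:\mathcal P(D)\to G$ by
$$\varphi(a)=a'-a,\qquad\theta(a)=a.$$
If $w=w_1+\dots+w_n$ is decomposed by length, then
$$\varphi(w)\in(-1)^n\theta(w_n)+G_0+\dots+G_{n-1}.\tag{9}$$
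For $\delta(a,b)=ab-a\star b\in\mathcal P(D)$, the relations (3) give
$$\varphi(\delta(a,b))=a\bullet b+ab.\tag{10}$$
In particular, setting $t=1$ maps $B(D)$ onto $\operatorname{im}\varphi$.

### 4.2. An embedding criterion

**Proposition 4.** If $\mathcal P$ is PBW and $\theta$ is injective, then $D$ is special.

*Proof.* We show that $(G,B(D))$ is separated. If it is not, there is a nonzero $g\in G_d\cap B(D)$ for some $d\ge0$.

By the grading, $g$ is a linear combination of terms $t^j\mu$, where $\mu$ is a monomial in the generators (8) with $d+j$ factors of the second kind. Set $t=1$. By (10), $g=\varphi(w)$, where $w$ is a combination of monomials in elements of $D$ and elements $\delta(a,b)$, each with at least $d$ factors $\delta(a,b)$.

By (9) and the injectivity of $\theta$, the top length of $w$ is exactly $d$. Thus $d\ge1$ and $w=w_1+\dots+w_d$ with $w_d\ne0$.

Let $\bar D$ be another copy of $D$, with basis $Y$. Consider the homomorphism
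$$\psi:\mathcal P(D)\to D'\langle Y\rangle,\qquad a\mapsto a'+\bar a.$$
The component of $\psi(\delta(a,b))$ of $Y$-degree zero is $a'b'-(a\star b)'=0$. Hence $\psi(w)$ has no component of $Y$-degree less than $d$.

Its component of $Y$-degree $d-1$ is $\bar w_{d-1}+\partial w_d$. Here $\bar w_{d-1}\in P_{0,d-1}$, and $\partial w_d\in P_{1,d-1}\otimes D'$ is the sum of all ways of replacing one letter $\bar a$ of $\bar w_d$ by $a'$. These two terms lie in different summands of (6), so $\partial w_d=0$.

The linear map $P_{1,d-1}\otimes D'\to P_{0,d}$ that substitutes $\bar a$ back for $a'$ sends $\partial w_d$ to $d\,\bar w_d$. Hence $w_d=0$, a contradiction. ∎

*Proof of Theorem B.* Let $D$ be an NS-Lie algebra. The action of the Lie algebra $D'$ on $D$ extends to an action by derivations on the free Lie algebra $\mathrm{Lie}(D)$. The relations (3) hold in $D'\ltimes\mathrm{Lie}(D)$, so there is a homomorphism $G\to D'\ltimes\mathrm{Lie}(D)$. Its composite with $\theta$ is the inclusion of $\mathrm{Lie}(D)$. Thus $\theta$ is injective, and Proposition 4 applies. ∎

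## 5. Proof of Theorem C

In §5.1 the operad $\mathcal P$ is As or Com. In the second case, "ND-algebra" means commutative ND-algebra. Special algebras are ND-algebras, since both sides of (5) equal $-N(aN(b)c)$.

### 5.1. Free ND-algebras are special

Let $D$ be an ND-algebra. For $n\ge1$, the component $G_n$ is the $n$-th tensor power of $D$ over $D'$ (for Com, the symmetric power). Therefore $\theta$ maps onto $\bigoplus_{n\ge1}G_n$, and its kernel is the ideal generated by the elements
$$\kappa=(a\prec b)\,c-a\,(b\succ c)$$
of length two in $\mathcal P(D)$.

By (5), there are well-defined linear maps
$$\nu:G_1\to G_0,\quad a\mapsto a',\qquad\qquad\nu:G_2\to G_1,\quad ab\mapsto-a\bullet b.$$
The elements $\nu(g)-tg$, for $g\in G_1\cup G_2$, generate $B(D)$.

**Lemma 5.** We have $G=G_0\oplus\operatorname{im}\varphi$ and $B(D)\cap G_0=B(D)\cap G_1=0$.

*Proof.* The element $\tilde\kappa=\delta(a\prec b,c)-\delta(a,b\succ c)$ has top component $\kappa$. By (10) and (5), $\varphi(\tilde\kappa)=0$. So every nonzero homogeneous element of $\ker\theta$ is the top component of an element of $\ker\varphi$.

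Suppose that $\varphi(w)\in G_0+G_1$ and that $w$ has top length $n\ge2$. By (9), $\theta(w_n)=0$. We can therefore lower the top length of $w$ without changing $\varphi(w)$. By induction,
$$\operatorname{im}\varphi\cap(G_0+G_1)=\{a'-a:a\in D\}.$$
This space meets both $G_0$ and $G_1$ trivially. Setting $t=1$ gives the assertions about $B(D)$. Finally, $G=G_0+\operatorname{im}\varphi$ follows from (9) by induction on the degree, because $\theta$ maps onto $\bigoplus_{n\ge1}G_n$. ∎

*Construction of a special algebra.* Let $V$ be a vector space placed in degree $1$, and keep $\deg t=-1$. Start from the separated pair $(\mathcal P(V),0)$. Run the construction of Proposition 3, but treat only homogeneous elements $x$ of degree $1$ or $2$. Give each new generator $y$ the degree $\deg x-1$.

The result is a graded separated pair $(A,B)$ with the following properties.

* $A$ is free on $V$ and a well-ordered family of generators $y_\alpha$ of degree $0$ or $1$.
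* $B$ is generated by elements $y_\alpha-tx_\alpha$, where $x_\alpha$ involves only $V$ and earlier generators.
* $tA_1+tA_2\subseteq A+B$.

Embed $(A,B)$ in a complete pair, and let $N$ be the corresponding Nijenhuis operator. The last property and the grading give $N(A_1)\subseteq A_0$, $N(A_2)\subseteq A_1$, and
$$Nx-tx\in B\qquad(x\in A_1\cup A_2).\tag{11}$$
Hence $A_1$ is closed under the operations (2). Let $F\subseteq A_1$ be the split subalgebra generated by $V$. It is special.

*The algebra $F$ is the free ND-algebra on $V$.* Let $D$ be any ND-algebra and $f:V\to D$ a linear map. Extend $f$ to a graded homomorphism $A\to G(D)$ by the recursion
$$f(y_\alpha)=\nu(f(x_\alpha)).$$
Its $K[t]$-linear extension maps $B$ into $B(D)$. For $x\in A_i$, with $i=1,2$, formula (11) and Lemma 5 give
$$f(Nx)-\nu(f(x))\in B(D)\cap G_{i-1}=0.\tag{12}$$
Thus, for $a,b\in A_1$,
$$f(a\prec b)=f(a)f(b)'=f(a)\prec f(b),\qquad f(a\bullet b)=-\nu\big(f(a)f(b)\big)=f(a)\bullet f(b),$$
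and similarly for $\succ$. So $f$ restricts to a homomorphism of split algebras $F\to D$ extending the given map. It is unique because $V$ generates $F$. This proves C(1).

### 5.2. An ND-algebra that is not special

Let $D$ have basis $s,v,w,e,z$. Put $a\prec b=b\succ a$, and let the nonzero products $\succ$ and $\bullet$ of basis elements be
$$v\succ s=w,\qquad z\succ e=z,$$
$$s\bullet v=v\bullet s=-w,\qquad s\bullet w=w\bullet s=-e,\qquad z\bullet e=e\bullet z=-z.$$

The only nonzero $\star$-products of basis elements are $s\star w=w\star s=-e$. Moreover, $e\succ D=0$ and $D\succ(D\succ D)=0$. So both sides of each identity in (4) vanish.

Identity (5) says that $(b\succ a)\bullet c$ is symmetric in $a$ and $c$. On basis elements this expression is nonzero only for $(a,b,c)=(s,v,s)$ and $(e,z,e)$. Thus $D$ is a commutative ND-algebra.

Consider any homomorphism of split algebras from $D$ to an associative Nijenhuis algebra, and use the same letters for the images. Then
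$$w=sN(v)=N(v)s,\qquad N(v)w=N(v)e=eN(v)=0.$$
Hence $w^2=we=ew=0$. Also $N(sw)=N(ws)=e$. Applying (1) to $sw$ and $ws$ gives
$$e^2=N\big(ews+swe-N(sw^2s)\big)=0.$$
Finally, $z=z\succ e=N(z)e$, so
$$z=-z\bullet e=N(ze)=N\big(N(z)e^2\big)=0.$$

Thus $D$ is special neither for As nor for Com. By C(1), it is a quotient of a special algebra in both cases. This proves C(2).

### 5.3. The Hilbert series

Return to §5.1, with $\mathcal P=\mathrm{As}$ and $V=Kv$. Introduce a second grading, by weight, in which $v$ has weight $1$ and $t$ has weight $0$. Choose each $x_\alpha$ homogeneous in weight, and give $y_\alpha$ the same weight. Since ND is nonsymmetric, the weight series of $F$ is $h$.

We first show that $(A,B)\cong(G(F),B(F))$. Let $f:A\to G(F)$ be the homomorphism of §5.1 extending $V\subseteq F$. Define $g:G(F)\to A$ by $g(a)=a$ and $g(a')=Na$. It respects (3), and $g\nu=Ng$ on $G_1$ and $G_2$.

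The map $fg$ fixes $F$, and by (12) it fixes $F'$, so it is the identity. The map $gf$ fixes $v$. By induction it fixes every $y_\alpha$, because
$$gf(y_\alpha)=g\nu f(x_\alpha)=Ngf(x_\alpha)=Nx_\alpha=y_\alpha.$$
We already know that $f(B)\subseteq B(F)$, and (11) gives $g(B(F))\subseteq B$. This proves the isomorphism.

In particular, $A_0$ and $A_1$ both have weight series $h$. Let $p$ and $q$ count, by weight, the free generators of $A$ of degrees $0$ and $1$. Counting words gives
$$1+h=\frac1{1-p},\qquad h=(1+h)^2q.$$
So $K\oplus A$ has series
$$\frac1{1-p-q}=(1+h)^2.$$

Let $C\subseteq A$ be the image of $B$ at $t=1$. It is generated by the elements $y_\alpha-x_\alpha$. Together with $v$, these freely generate $A$, since the change of generators is triangular. Hence $K\oplus C$ has series $1/(1-p-q+x)$.

On the other hand, $A=A_0\oplus C$ by Lemma 5. So this series also equals $(1+h)^2-h$. Therefore
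$$x=\frac1{1+h+h^2}-\frac1{(1+h)^2}=\frac{h}{(1+h)^2(1+h+h^2)},\tag{13}$$
which is the equation in C(3).

### 5.4. ND is not Koszul

If ND were Koszul, the Ginzburg–Kapranov functional equation [LV, §7.5] would give $x=\sum_n(-1)^{n-1}\dim(\mathrm{ND}^!_n)h^n$. Expanding (13), we find
$$x=h-3h^2+5h^3-6h^4+6h^5-\cdots.$$
It therefore suffices to show that $\dim\mathrm{ND}^!_5\ge7$.

Suppose that the vertices of every planar binary tree with five leaves are labelled by operations of ND. Call the family *compatible* if, under each rotation $(XY)Z\leftrightarrow X(YZ)$, the labels of the rotated vertices form an identity of ND and all other labels are unchanged. By the definition of the quadratic dual, pairing with a compatible family is a linear functional on $\mathrm{ND}^!_5$.

By (4) and (5), the following seven families are compatible.

* Label every vertex by $\star$.
* Fix a leaf $i\in\{1,\dots,5\}$. Label a vertex by $\prec$ if its left subtree contains $i$, by $\succ$ if its right subtree contains $i$, and by $\star$ otherwise.
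* Label the root by $\bullet$. Label its left subtree by the preceding rule for leaf $1$, and its right subtree by that rule for leaf $5$.

On the tree $(((a_1a_2)a_3)a_4)a_5$, read from the innermost vertex outwards, these families give
$${\star}{\star}{\star}{\star},\quad{\prec}{\prec}{\prec}{\prec},\quad{\succ}{\prec}{\prec}{\prec},\quad{\star}{\succ}{\prec}{\prec},\quad{\star}{\star}{\succ}{\prec},\quad{\star}{\star}{\star}{\succ},\quad{\prec}{\prec}{\prec}{\bullet}.$$
These tensors are linearly independent, so $\dim\mathrm{ND}^!_5\ge7$. This completes the proof of Theorem C. ∎
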